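\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Fq}{\mathbb{F}_q}
\newcommand*{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand*{\V}{\mathbf{V}}
\newcommand*{\Pol}{\mathcal{P}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ex}{ex}

\makeatletter
\def\paragraph{\vskip0.5ex\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\title[Extremal graphs without bicliques, by deletion]{Extremal graphs without exponentially-small bicliques, by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bukh proved that the K\H{o}v\'ari--S\'os--Tur\'an bound on the number of edges in a $K_{s,t}$-free graph is tight once $t>9^{s+o(s)}$. We give a short proof of his theorem, in which the hardest step is replaced by a count of points on flats. The proof also lowers the base from $9$ to $3^{11/6}<7.5$.
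\end{abstract}

\maketitle

\section{Introduction}

\paragraph{The Tur\'an problem.}
Write $\ex(n,K_{s,t})$ for the maximum number of edges in a graph on $n$ vertices with no copy of the biclique $K_{s,t}$. K\H{o}v\'ari, S\'os and Tur\'an \cite{kst} showed that $\ex(n,K_{s,t})=O_{s,t}(n^{2-1/s})$, and this is conjectured to be the right order whenever $t\geq s$.

For general $s$, matching constructions are known only when $t$ is much larger than~$s$. Norm graphs \cite{krs,ars} work for $t>(s-1)!$. Constructions from random polynomials \cite{bbk,bukh_random} at first needed even larger $t$, until Bukh \cite{bukh} used them to prove that, for every $s\geq 2$,
\begin{equation}\label{eq:bukh}
  \ex(n,K_{s,t})=\Omega_s(n^{2-1/s})\qquad\text{if }t>9^s\cdot s^{4s^{2/3}}.
\end{equation}
Chen, Liu, Yang and Ye \cite{clyy} have since extended his method to hypergraphs and to Ramsey problems. They take his main geometric lemmas as input, and their base is also~$9$.

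We give a short proof of the following theorem. As $\lceil 11s/6\rceil\leq 2s$, it contains \eqref{eq:bukh} for every~$s$.

\begin{theorem}\label{thm:turan}
For every integer $s\geq 2$,
\[
  \ex(n,K_{s,t})=\Omega_s(n^{2-1/s})\qquad\text{if }t>3^{\lceil 11s/6\rceil}\cdot s^{4s^{2/3}}.
\]
\end{theorem}

\paragraph{Main proof idea.}
Bukh's construction needs a vertex set in which any $s$ points impose independent conditions on cubic polynomials. Most of the effort in \cite{bukh} goes into finding a variety with no dependent $s$-tuple at all. We let the variety have dependent tuples, and remove them by deleting a few of its $\Fq$-points. This is easy, because every dependent set contains $3k+2$ points of some $k$-dimensional flat, and such configurations can be counted in one line.

\paragraph{Proof ideas, and their sources.}
Each side of our graph lies in the zero set of $z$ random polynomials on $\Fq^{s+z}$, most of them cubic. Vertices $x$ and $y$ are adjacent if $g(x,y)=0$, where $g$ is random and is cubic in each of $x$ and~$y$. The common neighbors of $s$ independent points then solve a system of $s+z$ independent random equations in $s+z$ unknowns. Such a system has finitely many solutions except with probability $O(q^{-s^2-1})$, and B\'ezout's inequality bounds their number.

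This framework is Bukh's, as are the notion of $3$-independence and the use of a few equations of high degree. Lemmas~\ref{lem:many} and~\ref{lem:few} and Proposition~\ref{prop:indep}(b) are affine forms of Lemma~4, Proposition~12 and Proposition~11 of \cite{bukh}, and we prove them in full. The fact about flats (Lemma~\ref{lem:segre}) is a special case of Segre's regularity bound, which Nagel and Trok \cite[Section~4]{nagel_trok} proved by matroid partitioning. Our proof of it follows theirs.

The new step is to combine that fact with deletion (Lemma~\ref{lem:delete}). This replaces Sections~4 and~5 of \cite{bukh}, that is, the study of relations among powers of linear forms, the tangent space computation, and the passage from generic to random polynomials. It also accounts for the smaller base: the value $9$ comes from forbidding five collinear points outright, whereas we only need them to be rare. A second saving comes from treating all $s+z$ equations as a single system, so that we never need to know the geometry of the vertex set. The argument works in every characteristic, and small $s$ needs no separate treatment.

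\paragraph{Paper organization.}
Section~\ref{sec:tools} contains two estimates on the zeros of random polynomials. Section~\ref{sec:def} defines $3$-independent sets, and Section~\ref{sec:const} constructs them. Theorem~\ref{thm:turan} is proved in Section~\ref{sec:turan}.

\section{Algebraic tools}\label{sec:tools}

Throughout, $q$ is a prime power, and implicit constants may depend on every parameter except $q$ and~$n$. Let $\Pol_d$ be the space of polynomials over $\Fq$ in $b$ variables of degree at most~$d$. We call the elements of $\Pol_3$ \emph{cubics}. A \emph{random} element of a finite vector space is always a uniform one. We often use that the image of a random element under a surjective linear map is again uniform.

\paragraph{Random polynomials have many zeros.}

\begin{lemma}\label{lem:many}
Let $Y\subseteq\Fq^a$ be non-empty. Choose $f_1,\dotsc,f_z$ independently, each at random from a finite-dimensional space of $\Fq$-polynomials in $a$ variables that contains all polynomials of degree at most~$1$. Put $\mu=\abs{Y}/q^z$. With probability at least $1-4/\mu$, the $f_i$ have more than $\mu/2$ common zeros in~$Y$.
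\end{lemma}
\begin{proof}
A polynomial of degree at most $1$ can take any prescribed values at two distinct points. So the events $f_1(y)=\dotsb=f_z(y)=0$, for $y\in Y$, have probability $q^{-z}$ and are pairwise independent. The number of common zeros thus has mean $\mu$ and variance at most $\mu$, and Chebyshev's inequality applies.
\end{proof}

\paragraph{Square systems have few zeros.}
Let $\V(h_1,\dotsc,h_j)$ denote the set of common zeros of $h_1,\dotsc,h_j$ in $\Fqbar^{\,b}$. From algebraic geometry we need only the basic properties of dimension and the following standard result.

\begin{lemma}[B\'ezout's inequality; see {\cite[Example~12.3.1]{fulton}} or \cite{heintz}]\label{lem:bezout}
If $d_1,\dotsc,d_j\geq 1$ and $h_i\in\Pol_{d_i}$, then $\V(h_1,\dotsc,h_j)$ has at most $d_1\dotsb d_j$ irreducible components.
\end{lemma}

\begin{lemma}\label{lem:few}
Let $T,d_1,\dotsc,d_b$ be positive integers with $\binom{k+d_k}{k}\geq T$ for $k=1,\dotsc,b$, and put $D=d_1\dotsb d_b$. If $h_k\in\Pol_{d_k}$ are chosen independently at random, then
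\[
  \Pr\bigl[\abs{\V(h_1,\dotsc,h_b)}>D\bigr]\leq bDq^{-T}.
\]
\end{lemma}
\begin{proof}
Let $W\subseteq\Fqbar^{\,b}$ be an irreducible variety of dimension $k\geq1$. Some $k$ of the coordinates are algebraically independent on $W$, so no non-zero polynomial in these coordinates alone vanishes on~$W$. Hence the polynomials vanishing on $W$ form a subspace of $\Pol_{d_k}$ of codimension at least $\binom{k+d_k}{k}$, and $h_k$ vanishes on $W$ with probability at most $q^{-T}$.

Let $V_k=\V(h_{k+1},\dotsc,h_b)$, with $V_b=\Fqbar^{\,b}$. This variety is independent of $h_k$, and by Lemma~\ref{lem:bezout} it has at most $D$ components. So, with probability at least $1-bDq^{-T}$, there is no $k\geq 1$ for which $h_k$ vanishes on a $k$-dimensional component of~$V_k$. In that case $\dim V_k\leq k$ implies $\dim V_{k-1}\leq k-1$. Starting from $\dim V_b=b$, we find that $V_0$ is finite. Its points are then its components, so there are at most $D$ of them.
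\end{proof}

\section{Definition and uses of \texorpdfstring{$3$}{3}-independence}\label{sec:def}

\begin{definition}
A set $P\subseteq\Fq^b$ is \emph{$3$-independent} if for every $p\in P$ there is a cubic $e_p$ that equals $1$ at $p$ and vanishes on the rest of~$P$. A set is \emph{$s$-wise $3$-independent} if all its $s$-element subsets are $3$-independent.
\end{definition}

Let $\Pol_3\otimes\Pol_3$ be the space of $\Fq$-polynomials $g(x,y)$ of degree at most $3$ in $x=(x_1,\dotsc,x_b)$ and at most $3$ in $y=(y_1,\dotsc,y_b)$.

\begin{proposition}\label{prop:indep}
Let $P\subseteq\Fq^b$ be $3$-independent.
\begin{enumerate}
\item[(a)] For $d\geq 3$, a random $f\in\Pol_d$ vanishes on $P$ with probability $q^{-\abs{P}}$.
\item[(b)] For a random $g\in\Pol_3\otimes\Pol_3$, the polynomials $g(p,y)$ with $p\in P$ are independent random cubics in~$y$.
\end{enumerate}
\end{proposition}
\begin{proof}
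The linear maps $f\mapsto(f(p))_{p\in P}$ and $g\mapsto(g(p,y))_{p\in P}$ are onto $\Fq^P$ and $\Pol_3^P$ respectively. Indeed, the first sends $\sum_p c_pe_p$ to $(c_p)_{p\in P}$, and the second sends $\sum_p e_p(x)h_p(y)$ to $(h_p)_{p\in P}$.
\end{proof}

\section{Construction of \texorpdfstring{$3$}{3}-independent sets}\label{sec:const}

\begin{definition}
A subset of $\Fq^b$ is \emph{crowded} if, for some $k\geq 1$, it has exactly $3k+2$ points and its affine span has dimension at most~$k$. It is \emph{minimally crowded} if, in addition, none of its proper subsets is crowded.
\end{definition}

To show that sets without crowded subsets are $3$-independent, we use Rado's version \cite{rado} of Hall's marriage theorem. For completeness we include a proof, which is the familiar induction of Halmos and Vaughan \cite{halmos_vaughan}.

\begin{lemma}\label{lem:rado}
Let $(C_i)_{i\in I}$ be a finite family of finite sets in a vector space. For $J\subseteq I$, let $\rho(J)$ be the dimension of the span of $\bigcup_{i\in J}C_i$. If $\rho(J)\geq\abs{J}$ for all $J\subseteq I$, then one can choose linearly independent vectors $v_i\in C_i$, $i\in I$.
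\end{lemma}
\begin{proof}
We induct on $\abs{I}$, the case $\abs{I}\leq 1$ being clear. Let $J$ be a non-empty proper subset of $I$ with $\rho(J)=\abs{J}$ if there is one, and any singleton otherwise. Choose the $v_i$ for $i\in J$ by induction, and pass to the quotient by their span. Let $\rho'$ be the analogue of $\rho$ in the quotient, and let $K\subseteq I\setminus J$ be non-empty. In the first case the chosen vectors span $\bigcup_{i\in J}C_i$, so $\rho'(K)=\rho(J\cup K)-\abs{J}\geq\abs{K}$. In the second case $\rho'(K)\geq\rho(K)-1\geq\abs{K}$. Either way, induction applied in the quotient supplies the remaining vectors.
\end{proof}

\begin{lemma}\label{lem:segre}
A set $P\subseteq\Fq^b$ with no crowded subset is $3$-independent.
\end{lemma}
\begin{proof}
Fix $p\in P$, and translate so that $p=0$. For $v\in P\setminus\{0\}$ let
\[
  C_v=\{(v,0,0),\,(0,v,0),\,(0,0,v)\}\subseteq(\Fq^b)^3.
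\]
Suppose that a non-empty set $J\subseteq P\setminus\{0\}$ has linear span of dimension~$k$. Since $J\cup\{0\}$ has no crowded subset, $\abs{J}\leq 3k=\rho(J)$. So Lemma~\ref{lem:rado} applies. Sorting the points $v$ by which element of $C_v$ is chosen splits $P\setminus\{0\}$ into three linearly independent sets. For $i=1,2,3$, take a linear form $\ell_i$ that equals $1$ on the $i$th set. Then $e_p=(1-\ell_1)(1-\ell_2)(1-\ell_3)$ is the required cubic.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $s\geq 2$, $z\geq 5s/6$ and $d_1,\dotsc,d_z\geq 3$ be integers, and let $b=s+z$. Choose $f_i\in\Pol_{d_i}$ independently at random, and let $X=\V(f_1,\dotsc,f_z)\cap\Fq^b$. With probability $1-O(1/q)$, the set $X$ has an $s$-wise $3$-independent subset of size $\lfloor q^s/4\rfloor$.
\end{lemma}
\begin{proof}
Let $k\geq 1$ satisfy $3k+2\leq s$. A crowded set of size $3k+2$ consists of $k+1$ points together with $2k+1$ further points of their affine span. So there are at most $q^{b(k+1)+k(2k+1)}$ such sets. If such a set is minimally crowded, then any $3k+1$ of its points are $3$-independent by Lemma~\ref{lem:segre}. By Proposition~\ref{prop:indep}(a) it therefore lies in $X$ with probability at most $q^{-z(3k+1)}$. The expected number of minimally crowded subsets of $X$ of size $3k+2$ is thus at most
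\[
  q^{b(k+1)+k(2k+1)-z(3k+1)}=q^{s-k(2z-s-2k-1)}\leq q^{s-1},
\]
where the last step holds because $2k+1<2s/3\leq 2z-s$.

Now sum over $k$ and apply Markov's inequality. With probability at least $1-4s/q$, the set $X$ has at most $q^s/4$ minimally crowded subsets of size at most~$s$. By Lemma~\ref{lem:many}, we have $\abs{X}>q^s/2$ with probability at least $1-4q^{-s}$. When both events occur, delete a point from each of these subsets. More than $q^s/4$ points remain, and they include no crowded set of size at most~$s$. By Lemma~\ref{lem:segre}, any $s$ of them are $3$-independent.
\end{proof}

\section{Construction for the Tur\'an problem}\label{sec:turan}

\begin{lemma}\label{lem:graph}
Let $s\geq 2$ and $z\geq 5s/6$ be integers, and let $b=s+z$. Suppose that the integers $d_1,\dotsc,d_b\geq 3$ satisfy
\[
  \binom{k+d_k}{k}>s^2\ \text{ for all }k,\qquad\text{and}\qquad d_k=3\ \text{ for }k>z.
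\]
Put $D=d_1\dotsb d_b$. Then for all large $q$ there is a $K_{s,D+1}$-free graph with at most $q^s$ vertices and $\Omega(q^{2s-1})$ edges.
\end{lemma}
\begin{proof}
Choose $f_i,f_i'\in\Pol_{d_i}$ for $i=1,\dotsc,z$, and $g\in\Pol_3\otimes\Pol_3$, all independently at random. Let $H$ be the bipartite graph whose sides are disjoint copies of
\[
  X=\V(f_1,\dotsc,f_z)\cap\Fq^b\qquad\text{and}\qquad X'=\V(f_1',\dotsc,f_z')\cap\Fq^b,
\]
with $x\in X$ joined to $y\in X'$ when $g(x,y)=0$.

\paragraph{Independent points have few common neighbors.}
Fix a $3$-independent set $S=\{p_1,\dotsc,p_s\}\subseteq\Fq^b$. Call $S$ \emph{bad} if $S\subseteq X$ and the system
\begin{equation}\label{eq:system}
  f_1'(y)=\dotsb=f_z'(y)=g(p_1,y)=\dotsb=g(p_s,y)=0
\end{equation}
has more than $D$ solutions. The first condition has probability $q^{-zs}$ by Proposition~\ref{prop:indep}(a). By part (b) of that proposition, the polynomials in \eqref{eq:system} are independent random elements of $\Pol_{d_1},\dotsc,\Pol_{d_b}$. So Lemma~\ref{lem:few} bounds the probability of the second condition by $bDq^{-s^2-1}$. The two conditions are independent, since \eqref{eq:system} does not involve $f_1,\dotsc,f_z$. There are at most $q^{bs}$ choices of $S$, and so
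\[
  \Pr[\text{some }S\text{ is bad}]\leq q^{bs}\cdot q^{-zs}\cdot bDq^{-s^2-1}=bD/q.
\]
The same holds with the sides exchanged. Hence, with probability $1-O(1/q)$,
\begin{equation}\label{eq:good}
  \parbox{0.8\textwidth}{every $3$-independent set of $s$ vertices on one side of $H$ has at most $D$ common neighbors.}
\end{equation}

\paragraph{Passing to a subgraph.}
By Lemma~\ref{lem:delete}, with probability $1-O(1/q)$ there are $s$-wise $3$-independent sets $L\subseteq X$ and $R\subseteq X'$, each of size $\lfloor q^s/4\rfloor$. Select them by a rule that depends only on $X$ and $X'$, and let $G$ be the subgraph of $H$ that they induce. As $g$ is independent of $L$ and $R$, we may apply Lemma~\ref{lem:many} to the set $Y=L\times R\subseteq\Fq^{2b}$ and the single polynomial~$g$. It shows that, with probability $1-O(1/q)$, the graph $G$ has more than $\abs{L}\abs{R}/(2q)=\Omega(q^{2s-1})$ edges.

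For large $q$, some outcome has all of these properties. Any $s$ vertices on one side of $G$ are $3$-independent, so \eqref{eq:good} shows that $G$ contains no $K_{s,D+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Let $z=\lceil 5s/6\rceil$, so that $b=s+z=\lceil 11s/6\rceil$. For $k=1,\dotsc,b$ put
\[
  d_k=\begin{cases}3&\text{if }\binom{k+3}{3}>s^2,\\ s^2&\text{otherwise.}\end{cases}
\]
In both cases $d_k\geq 3$ and $\binom{k+d_k}{k}>s^2$. Every $k>z$ falls under the first case, because
\[
  \binom{z+4}{3}=\frac{z^3+9z^2+26z+24}{6}>\frac{3}{2}z^2>s^2.
\]
So Lemma~\ref{lem:graph} applies. Since $\binom{k+3}{3}>k^3/6$, the second case occurs only for $k<2s^{2/3}$, and therefore
\[
  D\leq 3^b\cdot(s^2)^{2s^{2/3}}=3^{\lceil 11s/6\rceil}\cdot s^{4s^{2/3}}<t.
\]
Given a large $n$, let $q$ be the power of $2$ with $q\leq n^{1/s}<2q$. Adding isolated vertices to the graph of Lemma~\ref{lem:graph} gives a $K_{s,t}$-free graph with $n$ vertices and $\Omega_s(q^{2s-1})=\Omega_s(n^{2-1/s})$ edges.
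\end{proof}

\end{document}
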